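\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\title[Exchange for automorphism-invariant modules]{An elementary proof of the exchange property for automorphism-invariant modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guil Asensio and Srivastava showed that automorphism-invariant modules have the full exchange property. We give a short proof that uses only Zorn's Lemma and basic facts about injective hulls. The endomorphisms of such a module act as a Boolean ring modulo the largest submodule that is fully invariant in the hull. This allows the classical argument for quasi-injective modules to go through after a change of projection.
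\end{abstract}

\maketitle

\section{Introduction.}

\noindent A module $M$ is {\it automorphism-invariant} if every automorphism of its injective hull maps $M$ into $M$. The condition goes back to Dickson and Fuller \cite{DF}, and was taken up over arbitrary rings in \cite{LZ, ESS}. It is strictly weaker than quasi-injectivity, which asks the same of every endomorphism of the hull.

Following Crawley and J\'onsson \cite{CJ}, we say that $M$ has the {\it exchange property} if, whenever $A=M'\oplus N=\bigoplus_{i\in I}A_i$ with $M'\cong M$, one can find submodules $B_i\subseteq A_i$ with $A=M'\oplus\bigoplus_{i\in I}B_i$. Allowing only finite sets $I$ gives the {\it finite exchange property}. The exchange property was established for injective modules by Warfield \cite{Warfield1}, for quasi-injective modules by Fuchs \cite{Fuchs}, and for automorphism-invariant modules by Guil Asensio and Srivastava \cite[Theorem 3]{GS}.

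The proof in \cite{GS} combines several substantial results. The theorem of Er, Singh and Srivastava \cite{ESS} that $M$ is pseudo-injective is used to show that $\End(M)$ is semiregular. Results of Nicholson \cite{Nichol} and Warfield \cite{Warfield2} then give finite exchange. Next, $M$ is split by \cite{ESS} into a quasi-injective and a square-free summand. The first is handled by the theorem of Fuchs, and the second by Nielsen's theorem \cite{Nielsen} that finite exchange implies exchange for square-free modules. The later proof in \cite{GKS} replaces \cite{ESS} by Kaplansky's type theory, and still passes through finite exchange and Nielsen's theorem.

The purpose of this note is to prove the theorem directly from the definitions, with none of these results as input. We show in Proposition \ref{boolean} that $\End(M)$ acts as a Boolean ring on $M/Q$, where $Q$ is the largest submodule of $M$ that is fully invariant in the injective hull. In Lemma \ref{projection} we use this to choose a projection of $A$ onto $M$ under which the $A_i$ become independent modulo $Q$. One maximal choice of the $B_i$ then proves Theorem \ref{main}.

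Several ingredients have earlier sources. The maximal choice of the $B_i$ is the standard argument for the theorems of Warfield and Fuchs (see \cite[Chapter 1]{MM}). Splitting off a maximal square, as we do in the hull, is the device behind the decomposition in \cite{ESS}. Lemma \ref{idempotent} is a weak form of the theorem in \cite{CKLNZ} that endomorphism rings of injective modules are clean. The closest predecessor of Proposition \ref{boolean} is the theorem of Guil Asensio, Quynh and Srivastava \cite{GQS}, proved by type theory, that $\End(M)$ modulo its radical is the product of a Boolean ring and a right self-injective regular ring. Transfinite constructions of orthogonal idempotents from summable families are familiar from \cite{ZZ, MM, Nielsen}. What we have not found in the literature is the passage to $M/Q$ and the resulting change of projection.

\bigskip

Rings have an identity, modules are unital right modules, and maps are written on the left. A family of endomorphisms is {\it summable} if each element is killed by all but finitely many of them; its sum is then defined pointwise. We use the basic properties of essential submodules and injective hulls in \cite{AF}, and the fact that a {\it Boolean ring}, that is, a ring in which every element is idempotent, is commutative.

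\section*{Results.}

\noindent From now on $M$ is an automorphism-invariant module, $E$ is its injective hull, and $S=\End(E)$. Put
$$T=\{s\in S: s(M)\subseteq M\},\qquad Q=\{x\in M: s(x)\in M\text{ for all }s\in S\}.$$
The subring $T$ contains every unit of $S$. It therefore contains every $n$ with $n^2=0$, since $1+n$ is a unit. The submodule $Q$ is invariant under $S$. Each $f\in\End(M)$ extends to an element of $T$, so it preserves $Q$ and induces an endomorphism $\bar f$ of $M/Q$.

\begin{lemma}\label{idempotent}
For every $s\in S$ there is an idempotent $e\in S$ with $s-e\in T$.
\end{lemma}

\begin{proof}
Consider the monomorphisms $\alpha:X\to E$ with $X\subseteq E$ and $X\cap\alpha(X)=0$. By Zorn's Lemma, choose one that is maximal under extension. An extension of $\alpha$ to an injective hull of $X$ in $E$ has the same properties, so $X$ is injective. Hence $E=X\oplus\alpha(X)\oplus Y$ for some $Y$. By maximality, $Y$ is {\it square-free}: two isomorphic submodules of $Y$ with zero intersection are zero.

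View the elements of $S$ as $3\times3$ matrices. A matrix with a single off-diagonal entry has square zero, so it lies in $T$. An endomorphism of $X$ factors through $\alpha(X)$, and vice versa, so a matrix supported in position $(1,1)$ or $(2,2)$ is a product of two such matrices. Thus $T$ contains every matrix whose $(3,3)$ entry is zero.

Let $g\in\End(Y)$ be the $(3,3)$ entry of $s$. Write $Y=K\oplus L$, where $K$ is an injective hull of $\Ker(g)$, and let $p$ be the projection onto $K$ along $L$. We claim that $v=g-p$ is an automorphism of $Y$. The submodule $L\cap g^{-1}(K)$ of $L$ is embedded in $K$ by $g$, so it is zero because $Y$ is square-free. Since $v(x+y)=g(y)-x$ for $x\in\Ker(g)$ and $y\in L$, it follows that $v$ is monic on the essential submodule $\Ker(g)\oplus L$, and hence on $Y$. Therefore $Y=v(Y)\oplus C$ for some $C$. Now $C\cong v(C)$ and $C\cap v(C)=0$, so $C=0$, as claimed.

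Take $e=\operatorname{diag}(0,0,p)$. Then $s-e$ is the sum of the unit $\operatorname{diag}(1,1,v)$ and a matrix whose $(3,3)$ entry is zero, so $s-e\in T$.
\end{proof}

\begin{proposition}\label{boolean}
The ring $\{\bar f: f\in\End(M)\}$ is Boolean.
\end{proposition}

\begin{proof}
For $a,b\in S$, write $a\equiv b$ if $a-b\in T$. Such congruences may be added, and multiplied by elements of $T$. If $e\in S$ is idempotent and $a\in S$, then $2e-1$ is a unit, while $ea(1-e)$ and $(1-e)ae$ have square zero. Hence
$$2e\equiv0\qquad\text{and}\qquad ea\equiv eae\equiv ae.$$
Given $s\in S$, use Lemma \ref{idempotent} to write $s=e+u$ with $e^2=e$ and $u\in T$. Then
$$s^2\equiv e+eu+ue\equiv e+2eu\equiv e\equiv s.$$
So every element of $S$ is congruent to its square. For $f\in T$ we apply this to $ef$ and obtain
$$sf\equiv ef\equiv(efe)f\equiv(ef)f\equiv sf^2.$$
Thus $s(f-f^2)(M)\subseteq M$ for all $s\in S$, which says that $(f-f^2)(M)\subseteq Q$. The result follows, since every endomorphism of $M$ is the restriction of some $f\in T$.
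\end{proof}

For an element $a$ of a direct sum $\bigoplus_{i\in I}A_i$, we denote by $a_i$ its component in $A_i$.

\begin{lemma}\label{projection}
Let $A=M\oplus N=\bigoplus_{i\in I}A_i$. There is a homomorphism $\rho:A\to M$ with $\rho|_M=1$ such that $\rho(a_i)\in Q$ for all $a\in\Ker(\rho)$ and all $i\in I$.
\end{lemma}

\begin{proof}
Let $\pi:A\to M$ be the projection along $N$, and define $f_i\in\End(M)$ by $f_i(x)=\pi(x_i)$. This is a summable family with $\sum_i f_i=1$. Well-order $I$, and define recursively
$$g_i=\Big(1-\sum_{j<i}g_j\Big)f_i.$$
All these sums exist, because $\Ker(f_j)\subseteq\Ker(g_j)$. Put
$$k=1-\sum_i g_if_i\qquad\text{and}\qquad \rho(a)=\sum_i(g_i+k)\pi(a_i).$$
Then $\rho|_M=\sum_i g_if_i+k=1$.

Now compute in the commutative ring of Proposition \ref{boolean}. The idempotents $\bar g_i$ are pairwise orthogonal. Indeed, if this holds for the indices below $i$, then for $j<i$ we have
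$$\bar g_i\bar g_j=\bar f_i\Big(1-\sum_{l<i}\bar g_l\Big)\bar g_j=0.$$
Since $\bar g_i\bar f_i=\bar g_i$, we get $\bar k=1-\sum_i\bar g_i$, and so $\bar k\bar g_j=0$ for all $j$. Consequently
$$\bar k\bar f_i=\bar k\Big(1-\sum_{j<i}\bar g_j\Big)\bar f_i=\bar k\bar g_i=0,$$
and summing over $i$ gives $\bar k=0$.

It follows that $\rho(a_i)+Q\in\Ima(\bar g_i)$ for all $a\in A$. The images of orthogonal idempotents are independent, so $\sum_i\rho(a_i)=0$ forces every $\rho(a_i)$ to lie in $Q$.
\end{proof}

We can now prove the theorem of Guil Asensio and Srivastava.

\begin{theorem}\label{main}
Every automorphism-invariant module has the exchange property.
\end{theorem}

\begin{proof}
Identifying $M$ with its copy $M'$, let $A=M\oplus N=\bigoplus_{i\in I}A_i$, and take $\rho$ as in Lemma \ref{projection}. Consider the families of submodules $(B_i)_{i\in I}$ such that
$$A_i\cap\Ker(\rho)\subseteq B_i\subseteq A_i\qquad\text{and}\qquad M\cap\bigoplus_{i\in I}B_i=0.$$
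The family $(A_i\cap\Ker(\rho))_{i\in I}$ is one of them. By Zorn's Lemma, choose one that is maximal under componentwise inclusion, and put $B=\bigoplus_i B_i$.

By maximality, the image of $M$ in $A/B=\bigoplus_i A_i/B_i$ has nonzero intersection with every nonzero submodule of each $A_i/B_i$. It is therefore essential in $A/B$. Hence the inclusion $M\to E$ extends to a homomorphism $\theta:A\to E$ whose kernel is exactly $B$.

The restriction $\theta|_{A_i}$ vanishes on $A_i\cap\Ker(\rho)$, so it factors through $\rho(A_i)\subseteq E$. As $E$ is injective, there is $s_i\in S$ with $\theta|_{A_i}=s_i\rho|_{A_i}$. If $a\in\Ker(\rho)$, then each $\rho(a_i)$ lies in $Q$, and so
$$\theta(a)=\sum_i s_i\rho(a_i)\in M.$$
Since $A=M\oplus\Ker(\rho)$ and $\theta|_M=1$, the map $\theta$ is a projection of $A$ onto $M$. Its kernel is $B$, so $A=M\oplus\bigoplus_{i\in I}B_i$.
\end{proof}

\begin{remark}
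\rm If $M$ is quasi-injective, then $Q=M$ and any projection serves as $\rho$, so we recover the classical proof. In general the change of projection is needed. Let $R$ be the ring of eventually constant sequences over $\mathbb F_2$, for which $R_R$ is automorphism-invariant \cite[Remark 2]{GS}. Let $M$ be the diagonal of $A=R\oplus R\oplus R$, and let $N$ consist of the triples with sum zero, so that each $A_i\cap N$ is zero. Let $B_1$ and $B_2$ consist of the finitely supported sequences with support in the even and in the odd positions, respectively, and let $B_3=R$. This family is maximal subject to $M\cap\bigoplus_i B_i=0$. However, $A\neq M\oplus\bigoplus_i B_i$, because $B_1+B_2\neq R$.
\end{remark}

\bigskip

\end{document}
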